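\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Is}{\operatorname{Is}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\Dn}{\mathord{\Downarrow}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{frontmatter}

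\title{Meet-Continuity and the Coincidence of the Isbell and Scott Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawson and Mislove asked for which dcpos $L$ the Isbell and Scott topologies coincide on $[X\to L]$ for every core-compact space $X$. We answer this question for all dcpos whose Scott space is a $G_\delta$ subspace of a locally compact sober space. These include all locally compact sober dcpos, hence all quasicontinuous domains, and all dcpos with a quasi-Polish Scott space. The answer is that $L$ must be bounded complete and meet-continuous; it need not be continuous. Both conditions are necessary for every sober dcpo, but a counterexample shows that they are not sufficient in that generality. When $X$ ranges over domains, we obtain a characterization valid for all sober dcpos. Finally, we prove that a domain $X$ is an RB-domain if and only if the two topologies coincide on $[X\to L]$ for every algebraic domain $L$.
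\end{abstract}

\begin{keyword}
Isbell topology \sep Scott topology \sep function space \sep meet-continuity \sep RB-domain
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

The set $[X\to L]$ of continuous maps from a space $X$ to a dcpo $L$ carries two natural topologies. The Scott topology comes from the pointwise order and is the one used in denotational semantics. The Isbell topology \cite{Isbell} makes $[X\to L]$ an exponential in the category of topological spaces when $X$ is core-compact. The Scott topology is always at least as fine. In \emph{Open Problems in Topology}, Lawson and Mislove \cite{LawsonMislove} asked for the conditions on $L$ under which the two topologies coincide for core-compact spaces $X$.

The classical positive case is that of a continuous lattice \cite{Gierz}. Liu and Liang \cite{LiuLiang} proved that a pointed continuous L-domain has the coincidence property for all core-compact spaces exactly when it is bounded complete. Xi and Yang \cite{XiYang} obtained further coincidence theorems and converses for continuous targets. Liu, Zhou, Lu, and Li \cite{LiuEtAl} restricted the sources to c-spaces. They gave sufficient conditions for quasicontinuous targets and necessary conditions for sober bicomplete targets. To our knowledge, no characterization has been obtained beyond continuous targets. For recent work on the companion problem of Lawson and Mislove, which concerns continuity of $[X\to L]$, see \cite{ChenFunction,LuanLi,ShenEtAl}.

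Meet-continuous dcpos were introduced by Kou, Liu, and Luo \cite{KouLiuLuo}, and their relevance to function spaces was shown by Jia, Jung, and Li \cite{JiaJungLi}. Recently, He, Li, Zhou, and Zhou \cite{HeEtAl} characterized RB-domains as the domains $X$ for which $[X\to -]$ preserves meet-continuity. Their method extracts structure from a statement about Scott closure alone. A test family of maps is chosen so that its lower bounds are very restricted, and a given map is then shown to lie in the Scott closure of these lower bounds. They also observed that meet-continuity does not imply coincidence of the two topologies.

We apply this method in Theorem~\ref{thm:rb}, and our argument for the problem of Lawson and Mislove resembles it. In place of a directed test family we use one that converges in the Isbell topology. Coincidence turns this convergence into a statement about Scott closure. In this way we show that coincidence for all core-compact spaces forces $L$ to be meet-continuous and, if $L$ is sober, bounded complete.

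The converse needs a different argument. The classical proof approximates a map by step functions, using the way-below relation of $L$. When $L$ is merely meet-continuous, that relation may be trivial. We replace step functions by limits of successively refined finite covers of $X$. These limits exist when the Scott space $\Sigma L$ is \emph{LCS-complete}, that is, a $G_\delta$ subspace of a locally compact sober space \cite{LCS}. Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{Let $L$ be a dcpo with $\Sigma L$ LCS-complete. The Isbell and Scott topologies coincide on $[X\to L]$ for every core-compact space $X$ if and only if $L$ is bounded complete and meet-continuous.}
\end{quote}
Among quasicontinuous domains, the solutions are therefore exactly the bounded complete domains. There are also non-continuous solutions, since every compact Hausdorff topological semilattice qualifies, and so does the Lebesgue measure algebra.

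Some hypothesis on $\Sigma L$ is needed: we give a frame with a sober Scott space for which coincidence holds for every domain $X$ and fails for a compact Hausdorff space. Outside the LCS-complete class we obtain only necessary conditions for the original question. If $X$ ranges over domains, however, we characterize coincidence for all sober dcpos.

We also settle the corresponding question about the source. A domain $X$ is an RB-domain if and only if the topologies coincide on $[X\to L]$ for every domain $L$, and algebraic targets suffice. The proof enlarges the algebraic cover of Shen, Ho, Xi, and Zhao \cite{ShenEtAl} and applies the closure criterion of \cite{HeEtAl}.

Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:positive} proves the coincidence theorems, and Section~\ref{sec:counterexample} gives the counterexample. Section~\ref{sec:characterization} establishes the necessary conditions and the characterizations.

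\section{Preliminaries}\label{sec:preliminaries}

Our general references are \cite{Gierz,Goubault}. Dcpos and directed sets are nonempty. The Scott topology of a dcpo $L$ is $\sigma(L)$, and $\Sigma L$ is the resulting space. Topological terms applied to $L$ refer to $\Sigma L$. A \emph{domain} is a continuous dcpo. We write $\Dn x=\{y:y\ll x\}$ and $\Up x=\{y:x\ll y\}$. The ideal completion $\Idl(P)$ of a poset $P$ is an algebraic domain.

A dcpo is \emph{bounded complete} if every subset with an upper bound, including the empty set, has a supremum. Equivalently, every nonempty subset has an infimum. A \emph{deflation} is a Scott-continuous self-map below the identity with finite image. An \emph{RB-domain} is a domain whose identity is a directed supremum of deflations; no least element is required.

\begin{definition}
Let $L$ be a dcpo.
\begin{enumerate}
\item $L$ is \emph{meet-continuous} if $x$ lies in the Scott closure of $\dn x\cap\dn D$ whenever $D$ is directed and $x\le\bigvee D$.
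\item $L$ has the \emph{product property} if $\Sigma(L^n)=(\Sigma L)^n$ for all $n\ge1$.
\end{enumerate}
\end{definition}

If $L$ has binary meets, meet-continuity says that each map $x\wedge-$ preserves directed suprema. Quasicontinuous domains are locally compact and sober, and the meet-continuous ones are exactly the domains \cite{Gierz,KouLiuLuo}.

\begin{definition}[\cite{LCS}]
A space is \emph{LCS-complete} if it is homeomorphic to a countable intersection of open subsets of a locally compact sober space.
\end{definition}

LCS-complete spaces are sober, and quasi-Polish spaces are LCS-complete \cite{LCS}. We shall use the following consequence of the Hofmann--Mislove theorem.

\begin{proposition}[{\cite[Section~8.3]{Goubault}}]\label{prop:wf}
Let $Q_0\supseteq Q_1\supseteq\cdots$ be compact saturated subsets of a sober space. Then $\bigcap_nQ_n$ is compact, and every open set containing it contains some $Q_n$. In particular, it is nonempty if all $Q_n$ are nonempty.
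\end{proposition}

A space $X$ is \emph{core-compact} if its lattice $\mathcal O(X)$ of open sets is continuous. Domains and compact Hausdorff spaces are core-compact. For any space $X$, the continuous maps $X\to\Sigma L$ form a dcpo $[X\to L]$, in which order and directed suprema are pointwise. The constant map with value $y$ is $c_y$.

\begin{definition}
The \emph{Isbell topology} $\Is([X\to L])$ has as a subbase the sets $\{f:f^{-1}(V)\in\mathcal H\}$, where $V\in\sigma(L)$ and $\mathcal H\in\sigma(\mathcal O(X))$. We say that \emph{the topologies coincide on $[X\to L]$} if $\Is([X\to L])=\sigma([X\to L])$.
\end{definition}

Every Isbell-open set is Scott open, so only the other inclusion is ever at issue.

\begin{lemma}\label{lem:isbell}
Let $X$ be a space and $L$ a dcpo.
\begin{enumerate}
\item If $X$ is core-compact, then $N(O,V)=\{f:O\ll f^{-1}(V)\}$ is Isbell open for all $O\in\mathcal O(X)$ and $V\in\sigma(L)$.
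\item If $X$ is a domain, the Isbell topology is the topology of pointwise convergence.
\item A net $(g_i)$ converges to $c_y$ in the Isbell topology if, for each Scott-open $V\ni y$, eventually $g_i[X]\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\Up O$ is Scott open in the continuous lattice $\mathcal O(X)$.

(ii) Pointwise open sets are Isbell open, since the open neighbourhoods of a point form a Scott-open family. Conversely, let $f^{-1}(V)\in\mathcal H$. There is a finite $F\subseteq f^{-1}(V)$ with $\bigcup_{b\in F}\Up b\in\mathcal H$. Then $g[F]\subseteq V$ implies $g^{-1}(V)\in\mathcal H$.

(iii) Let $c_y^{-1}(V)\in\mathcal H$. If $y\in V$, then eventually $g_i^{-1}(V)=X\in\mathcal H$. Otherwise $\varnothing\in\mathcal H$, so $\mathcal H=\mathcal O(X)$.
\end{proof}

\section{Function spaces from core-compact spaces to bounded complete dcpos}\label{sec:positive}

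In this section we prove the sufficiency of our conditions. We begin with the continuity of the order operations. The first lemma adapts an argument of de Brecht for first-countable Scott spaces.

\begin{lemma}\label{lem:product}
Every LCS-complete dcpo $L$ has the product property.
\end{lemma}

\begin{proof}
Say that a space has property (c) if, for each open set $V$ and each $y\in V$, there is a compact set $K$ with $y\in K\subseteq V$ that has a countable decreasing base of open neighbourhoods.

Write $\Sigma L=\bigcap_nG_n$, with $G_n$ open in a locally compact sober space $Y$. Let $y\in V=V'\cap L$, with $V'$ open in $Y$. Choose compact saturated neighbourhoods $Q_n$ of $y$ in $Y$ such that $Q_0\subseteq V'\cap G_0$ and $Q_{n+1}\subseteq\Int Q_n\cap G_{n+1}$. By Proposition~\ref{prop:wf}, the set $K=\bigcap_nQ_n\subseteq V$ is compact and has the neighbourhood base $(L\cap\Int Q_n)_n$. Thus $\Sigma L$ has (c).

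The tube lemma shows that (c) is preserved by finite topological products. It therefore suffices to prove $\Sigma(P\times P')=\Sigma P\times\Sigma P'$ for dcpos $P,P'$ with (c). Let $U\subseteq P\times P'$ be Scott open and let $(p,q)\in U$. For compact $K\subseteq P$, the set
\[
U[K]=\{q'\in P':K\times\{q'\}\subseteq U\}
\]
is Scott open, and the same holds with the factors exchanged. Choose a compact $K\ni p$ with $q\in U[K]$, and then a compact $K'\ni q$ with $K'\subseteq U[K]$, having decreasing neighbourhood bases $(A_n)$ and $(B_n)$, respectively.

Suppose that there is $(p_n,q_n)\in(A_n\times B_n)\setminus U$ for every $n$. The open set $\{p':\{p'\}\times K'\subseteq U\}$ contains $K$, so it contains $p_n$ for all $n$ beyond some $N$. The set $K''=K\cup\{p_n:n>N\}$ is compact and $K'\subseteq U[K'']$. Hence $q_n\in U[K'']$ for large $n$, contradicting $(p_n,q_n)\notin U$. So $A_n\times B_n\subseteq U$ for some $n$.
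\end{proof}

For subsets $V,W$ of a semilattice, put $V\wedge W=\{v\wedge w:v\in V,\ w\in W\}$.

\begin{lemma}\label{lem:operations}
Let $L$ be a bounded complete dcpo with the product property, and let $X$ be a core-compact space.
\begin{enumerate}
\item If $\up y_1\cap\dots\cap\up y_m\subseteq V\in\sigma(L)$, there are Scott-open sets $V_j\ni y_j$ with $V_1\cap\dots\cap V_m\subseteq V$.
\item $L$ is sober.
\item The pointwise supremum of a finite bounded subset of $[X\to L]$ is continuous.
\item If $L$ is meet-continuous, then $\wedge:(\Sigma L)^2\to\Sigma L$ is continuous, and $\{g:k\wedge g\in N(O,V)\}$ is Isbell open for every $k\in[X\to L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The tuples in $L^m$ having an upper bound outside $V$ form a lower set. For a directed family of such tuples, the joins of the tuples form a directed subset of $L\setminus V$, whose supremum bounds the supremum of the family. This lower set is therefore Scott closed. Its complement contains a product $V_1\times\dots\times V_m$ of open neighbourhoods of the $y_j$. If $z\in\bigcap_jV_j$, then $(z,\dots,z)$ lies in this product, so $z\in V$.

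(ii) Let $C$ be an irreducible closed set. If two points of $C$ had no upper bound in $C$, then (i) with $V=L\setminus C$ would contradict irreducibility. Hence $C$ is directed and $C=\dn\bigvee C$.

(iii) If $f_1(x)\vee\dots\vee f_m(x)\in V$, take $V_j\ni f_j(x)$ as in (i). The supremum maps $\bigcap_jf_j^{-1}(V_j)$ into $V$.

(iv) The meet is Scott-continuous on $L^2$, so it is jointly continuous by the product property. Suppose that $O\ll(k\wedge g)^{-1}(V)$, and interpolate $O\ll O'\ll(k\wedge g)^{-1}(V)$. For each $x\in(k\wedge g)^{-1}(V)$, choose open sets $V_x\ni k(x)$ and $W_x\ni g(x)$ with $V_x\wedge W_x\subseteq V$, and an open set $O_x$ with
\[
x\in O_x\ll k^{-1}(V_x)\cap g^{-1}(W_x).
\]
Finitely many $O_x$ cover $O'$. The intersection of the corresponding sets $N(O_x,W_x)$ is an Isbell neighbourhood of $g$. Each $g'$ in it satisfies $O\ll O'\subseteq(k\wedge g')^{-1}(V)$.
\end{proof}

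When the source is a domain, step functions are still available and meet-continuity plays no role.

\begin{proposition}\label{prop:domain-source}
Let $X$ be a domain and let $L$ be a bounded complete dcpo with the product property. Then the topologies coincide on $[X\to L]$.
\end{proposition}

\begin{proof}
For a nonempty finite $F\subseteq X$, let $P_F$ consist of those $y\in L^F$ for which $\{y_b:b\in F\cap\Dn x\}$ is bounded for every $x\in X$. Bounded completeness shows that $P_F$ is Scott closed in $L^F$. The formula
\[
\Phi_F(y)(x)=\bigvee\{y_b:b\in F\cap\Dn x\}
\]
defines a Scott-continuous map $\Phi_F:P_F\to[X\to L]$. For every $g\in[X\to L]$ we have $g|_F\in P_F$, and $g$ is the directed supremum of the maps $\Phi_F(g|_F)$.

Let $\mathcal U$ be Scott open and $f\in\mathcal U$. Choose $F$ with $\Phi_F(f|_F)\in\mathcal U$. The set $U=\Phi_F^{-1}(\mathcal U)\cup(L^F\setminus P_F)$ is Scott open, hence open in the product topology. Thus $\{g:g|_F\in U\}$ is a pointwise open neighbourhood of $f$. It lies in $\mathcal U$ because $\Phi_F(g|_F)\le g$.
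\end{proof}

We turn to general sources. Until the end of the proof of Theorem~\ref{thm:sufficient}, $X$ is core-compact and $L$ is bounded complete, meet-continuous and LCS-complete. Fix a locally compact sober space $Y$ and open sets $G_0\supseteq G_1\supseteq\cdots$ of $Y$ with $\Sigma L=\bigcap_nG_n$. Interiors are taken in $Y$. The use of neighbourhoods that shrink rapidly with respect to $\wedge$ comes from Lawson's work on compact semilattices \cite{Lawson1973}; we combine it with covers of $X$.

\begin{definition}\label{def:scheme}
A \emph{label of level $n$} is a triple $s=(O_s,W_s,Q_s)$, where $O_s\in\mathcal O(X)$, $W_s\in\sigma(L)$, and $Q_s$ is compact saturated in $Y$, such that
\[
W_s\wedge W_s\subseteq\Int Q_s,\qquad Q_s\subseteq G_n.
\]
A label $t$ of level $n+1$ is a \emph{successor} of $s$ if $Q_t\subseteq Q_s$ and $Q_t\cap L\subseteq W_s$.

A \emph{layer of level $n$} is a finite set $A$ of labels of level $n$. A map $k\in[X\to L]$ \emph{fits} $A$ if $k\in N(O_s,W_s)$ for every $s\in A$. A layer $B$ of level $n+1$ \emph{refines} $A$ if, for each $s\in A$, the sets $O_t$ with $t\in B$ a successor of $s$ cover $O_s$.

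A \emph{scheme} is a sequence $(A_n)_{n\ge i}$ in which each $A_n$ is a layer of level $n$, is fitted by some map, and is refined by $A_{n+1}$.
\end{definition}

Note that $W_s\subseteq\Int Q_s$, and that $W_t\subseteq W_s$ when $t$ is a successor of $s$. Different layers of a scheme may be fitted by different maps.

\begin{lemma}\label{lem:refine}
Let $k\in[X\to L]$.
\begin{enumerate}
\item If $G$ is open in $Y$ and $k(x)\in G$, there is a label $t$ of any prescribed level with $x\in O_t\ll k^{-1}(W_t)$ and $Q_t\subseteq G$.
\item Every layer fitted by $k$ has a refinement fitted by $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For level $n$, take a compact saturated neighbourhood $Q_t\subseteq G\cap G_n$ of $k(x)$. Joint continuity of the meet gives an open $W_t\ni k(x)$ with $W_t\wedge W_t\subseteq\Int Q_t$. Core-compactness gives $O_t$.

(ii) Let $s$ belong to the layer. Choose an open $G\subseteq Q_s$ of $Y$ with $G\cap L=W_s$. By (i), every point of $k^{-1}(W_s)$ lies in $O_t$ for a successor $t$ of $s$ with $O_t\ll k^{-1}(W_t)$. Since $O_s\ll k^{-1}(W_s)$, finitely many of these sets cover $O_s$. Collect the corresponding labels for all $s$.
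\end{proof}

\begin{lemma}\label{lem:limit}
For every scheme $\mathcal A=(A_n)_{n\ge i}$ there is a map $u_{\mathcal A}\in[X\to L]$ with the following properties.
\begin{enumerate}
\item $u_{\mathcal A}[O_s]\subseteq W_s$ for every label $s$ of $\mathcal A$.
\item If maps $k_n$ satisfy $k_n[O_s]\subseteq W_s$ for all $n\ge i$ and $s\in A_n$, then $k_n(x)$ converges to $u_{\mathcal A}(x)$ in $\Sigma L$ for every $x\in X$.
\item $u_{\mathcal A}$ is the least member of $[X\to L]$ with property {\rm(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{branch through $x$} is a sequence $\beta=(\beta(n))_{n\ge n_0}$, for some $n_0\ge i$, such that $\beta(n)\in A_n$, $x\in O_{\beta(n)}$, and $\beta(n+1)$ is a successor of $\beta(n)$. By refinement, every label $s$ of $\mathcal A$ with $x\in O_s$ is the first term of a branch through $x$.

For such a branch, put $H_\beta=\bigcap_nQ_{\beta(n)}$. Then $H_\beta\subseteq\bigcap_nG_n=L$, and hence $H_\beta=\bigcap_nW_{\beta(n)}$. A map fitting $A_n$ sends $x$ into $W_{\beta(n)}$, so each $Q_{\beta(n)}$ is nonempty. By Proposition~\ref{prop:wf}, $H_\beta$ is compact and nonempty. It is closed under binary meets, since $W_{\beta(n)}\wedge W_{\beta(n)}\subseteq Q_{\beta(n)}$. The relatively closed sets $H_\beta\cap\dn y$, for $y\in H_\beta$, therefore have a common point. This point $y_\beta$ is the least element of $H_\beta$.

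Every Scott-open set containing $y_\beta$ contains $H_\beta$, and so it contains $W_{\beta(n)}$ for all large $n$, again by Proposition~\ref{prop:wf}. Together with Lemma~\ref{lem:operations}(i), this gives, for branches $\beta_1,\dots,\beta_m$ through $x$ and $V\in\sigma(L)$,
\begin{equation}\label{eq:branches}
\bigcap_{j=1}^m\up y_{\beta_j}\subseteq V
\quad\Longrightarrow\quad
\bigcap_{j=1}^mW_{\beta_j(n)}\subseteq V\ \text{ for all large }n.
\end{equation}
The intersection on the right is nonempty, as it contains $k(x)$ for any $k$ fitting $A_n$. Taking $V=\varnothing$ shows that $y_{\beta_1},\dots,y_{\beta_m}$ have an upper bound. Since $L$ is a bounded complete dcpo, we may define
\[
u_{\mathcal A}(x)=\bigvee\{y_\beta:\beta\text{ is a branch through }x\}.
\]
If $x\in O_s$ and $\beta$ is a branch through $x$ starting at $s$, then $y_\beta\in W_s$. This proves (i).

Suppose that $u_{\mathcal A}(x)\in V\in\sigma(L)$, with $V\ne L$. Some finite join $y_{\beta_1}\vee\dots\vee y_{\beta_m}$ belongs to $V$, so \eqref{eq:branches} applies. For large $n$, property (i) shows that $u_{\mathcal A}$ maps the neighbourhood $\bigcap_jO_{\beta_j(n)}$ of $x$ into $V$. Thus $u_{\mathcal A}$ is continuous. For maps $k_n$ as in (ii), we likewise have $k_n(x)\in\bigcap_jW_{\beta_j(n)}\subseteq V$ for large $n$, which proves (ii). Applying (ii) to a constant sequence gives (iii).
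\end{proof}

\begin{theorem}\label{thm:sufficient}
Let $L$ be a bounded complete, meet-continuous, LCS-complete dcpo. Then the topologies coincide on $[X\to L]$ for every core-compact space $X$.
\end{theorem}

\begin{proof}
Let $\mathcal C\subseteq[X\to L]$ be Scott closed, and let $f$ lie in its Isbell closure. We must show that $f\in\mathcal C$. Let $\mathcal S$ be the set of schemes $(A_n)_{n\ge0}$ all of whose layers are fitted by $f$.

\medskip
\noindent{\bf Claim 1.} The family $(u_{\mathcal A})_{\mathcal A\in\mathcal S}$ is directed with supremum $f$.

The scheme with empty layers belongs to $\mathcal S$, and so does the layerwise union of any two members of $\mathcal S$. Lemma~\ref{lem:limit}(iii) now shows that the family is directed and bounded by $f$. Suppose that $f(x)\in V\in\sigma(L)$. By Lemma~\ref{lem:refine}, there is $\mathcal A\in\mathcal S$ whose first layer is a single label $s$ with $x\in O_s$ and $W_s\subseteq V$. Then $u_{\mathcal A}(x)\in V$. Hence the supremum is $f$.

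\medskip
\noindent{\bf Claim 2.} $u_{\mathcal A}\in\mathcal C$ for every $\mathcal A=(A_n)_{n\ge0}\in\mathcal S$.

We construct maps $g_n\in\mathcal C$ and schemes $\mathcal A^i=(A^i_n)_{n\ge i}$ with $A^i_i=A_i$, in such a way that
\[
k^i_n=f\wedge g_i\wedge\dots\wedge g_{n-1}\quad\text{fits }A^i_n\qquad(i\le n).
\]
Here $k^n_n=f$, which fits $A^n_n=A_n$. Suppose that $g_0,\dots,g_{n-1}$ and the layers $A^i_n$, for $i\le n$, have been chosen. For each $i\le n$, Lemma~\ref{lem:refine} gives a refinement $A^i_{n+1}$ of $A^i_n$ fitted by $k^i_n$. By Lemma~\ref{lem:operations}(iv), the set
\[
\{g:k^i_n\wedge g\text{ fits }A^i_{n+1}\text{ for every }i\le n\}
\]
is Isbell open. It contains $f$, because $k^i_n\wedge f=k^i_n$. It therefore meets $\mathcal C$, and we choose $g_n$ in the intersection. This completes the construction.

Put $u^i=u_{\mathcal A^i}$. The sequence $(k^i_n)_{n\ge i}$ is decreasing and converges pointwise to $u^i$ by Lemma~\ref{lem:limit}(ii). Principal ideals are Scott closed, so $u^i\le k^i_{n+1}\le g_n$ for all $n\ge i$. By Lemma~\ref{lem:operations}(iii), the maps
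\[
h_n=u^0\vee\dots\vee u^n
\]
belong to $[X\to L]$. They form an increasing sequence, and $h_n\le g_n$. Hence $h=\bigvee_nh_n\in\mathcal C$. For $s\in A_i=A^i_i$ we have $u^i[O_s]\subseteq W_s$, and therefore $h[O_s]\subseteq W_s$. Lemma~\ref{lem:limit}(iii) gives $u_{\mathcal A}\le h$, so $u_{\mathcal A}\in\mathcal C$.

\medskip
Since $\mathcal C$ is closed under directed suprema, the two claims give $f\in\mathcal C$.
\end{proof}

The theorem applies to dcpos that are far from continuous.

\begin{example}\label{ex:compact}
A compact Hausdorff topological meet-semilattice $S$ is a bounded complete meet-continuous dcpo, and its Scott-open sets are its open upper sets; see \cite{Lawson1973} and \cite[Chapter~VI]{Gierz}. Hence $\Sigma S$ is locally compact and sober, and Theorem~\ref{thm:sufficient} applies. Lawson \cite{Lawson1970} constructed such semilattices that are not continuous; see also \cite[Section~VI-4]{Gierz}.
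\end{example}

\begin{example}\label{ex:measure}
Let $B$ be the measure algebra of Lebesgue measure $\mu$ on $[0,1]$. As an atomless complete Boolean algebra, $B$ is meet-continuous but not continuous. Consider the quasi-metric $d(a,b)=\mu(a\setminus b)$. Its open balls $\{b:d(a,b)<\varepsilon\}$ are Scott open. Conversely, $d(a,b_n)<2^{-n}$ for all $n$ implies $a\le\bigvee_N\bigwedge_{n\ge N}b_n$, so every Scott neighbourhood of $a$ contains a ball around $a$. Thus $d$ induces the Scott topology.

Suppose that $\sup_{m\ge n}d(a_n,a_m)\to0$. Then $\mu(a_n)$ converges, and the identity
\[
d(a_m,a_n)=d(a_n,a_m)+\mu(a_m)-\mu(a_n)
\]
shows that $(a_n)$ is Cauchy in the usual complete separable metric of $B$. Hence $\Sigma B$ is quasi-Polish \cite{deBrecht}, and the topologies coincide on $[X\to B]$ for every core-compact $X$. For the regular-open algebra of $\mathbb R$, in contrast, coincidence fails already when $X$ has two points \cite{ErneGatzke,HeEtAl}.
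\end{example}

\section{Sobriety is insufficient}\label{sec:counterexample}

LCS-complete dcpos are sober and have the product property. We now show that these two consequences cannot replace LCS-completeness in Theorem~\ref{thm:sufficient}. The following lemma resembles the closure argument of \cite{HeEtAl}, and it will be used again in Section~\ref{sec:characterization}.

\begin{lemma}\label{lem:test}
Suppose that the topologies coincide on $[X\to L]$. Let $(g_i)_{i\in I}$ be a family in $[X\to L]$, and let $\mathcal U$ be a Scott-open set such that $\{i:h\le g_i\}$ is finite for each $h\in\mathcal U$. If $f\in\mathcal U$ lies in the Isbell closure of $\{g_i:i\in I\}$, then $f\le g_i$ for some $i$.
\end{lemma}

\begin{proof}
Consider the lower set $\mathcal C=([X\to L]\setminus\mathcal U)\cup\bigcup_i\dn g_i$. Let $\mathcal D\subseteq\mathcal C$ be directed with $\bigvee\mathcal D\in\mathcal U$, and choose $h\in\mathcal D\cap\mathcal U$. The cofinal subset $\mathcal D\cap\up h$ lies in the finite union $\bigcup\{\dn g_i:h\le g_i\}$, which is Scott closed. Hence $\bigvee\mathcal D\in\mathcal C$. So $\mathcal C$ is Scott closed, and therefore Isbell closed. It follows that $f\in\mathcal C\cap\mathcal U$.
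\end{proof}

Let $S=\omega_1\cup\{\infty\}$, where the points of $\omega_1$ are isolated and a set containing $\infty$ is open exactly when its complement is countable. Put $L_1=\mathcal O(S)$. This is a frame, so it is bounded complete and meet-continuous.

\begin{lemma}\label{lem:L1}
The sets $\{U\in L_1:F\subseteq U\}$, for finite $F\subseteq S$, form a base of $\sigma(L_1)$. Moreover, $L_1$ has the product property and is sober.
\end{lemma}

\begin{proof}
Identify $L_1^n$ with the open-set lattice of the sum of $n$ copies of $S$. Let $\mathcal H$ be Scott open in this lattice and let $U\in\mathcal H$. We find a finite $F\subseteq U$ such that every open set containing $F$ belongs to $\mathcal H$. This proves the first two assertions, and sobriety then follows from Lemma~\ref{lem:operations}(ii).

Since $\mathcal H$ is Scott open, we may shrink $U$ so that it has finite intersection with each copy of $S$ whose point $\infty$ it omits. Let $F_0$ consist of these finite intersections together with the points $\infty$ belonging to $U$. Every open set containing $F_0$ contains all but countably many points of $U$.

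Suppose that each finite $F$ with $F_0\subseteq F\subseteq U$ lies in an open set $U_F\notin\mathcal H$. Closing off in countably many steps, we obtain a countable $M$ with $F_0\subseteq M\subseteq U$ such that $U\setminus U_F\subseteq M$ whenever $F_0\subseteq F\subseteq M$ is finite. Write $M$ as the union of finite sets $F_0\subseteq F_1\subseteq\cdots$. The open set $(U\setminus M)\cup F_m$ lies in $U_{F_m}$, so it does not belong to $\mathcal H$. These sets increase with $m$ and have union $U\in\mathcal H$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:counterexample}
The topologies coincide on $[X\to L_1]$ for every domain $X$, but there is a compact Hausdorff space $Z$ such that they differ on $[Z\to L_1]$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:L1} and Proposition~\ref{prop:domain-source}.

Let $K=\omega_1\cup\{*\}$ be the one-point compactification of the discrete space $\omega_1$, with $*\notin S$. Let $I$ be the directed set of finite subsets of $\omega_1$, and put $Z=K^I$. For $F\in I$, define
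\[
g_F(\xi)=(S\setminus\{\xi_F\})\cup F\qquad(\xi\in Z).
\]
For each $w\in S$, the set $\{\xi:w\in g_F(\xi)\}$ is open, so $g_F$ is continuous by Lemma~\ref{lem:L1}. All values of $g_F$ contain $F\cup\{\infty\}$. Lemma~\ref{lem:isbell}(iii) therefore shows that $g_F\to c_S$ in the Isbell topology.

The set $\mathcal U=\{h:\infty\in h(\xi)\text{ for some }\xi\in Z\}$ is Scott open and contains $c_S$. Suppose that some $h\in\mathcal U$ lies below $g_{F_n}$ for distinct $F_0,F_1,\dots\in I$. Choose $\xi$ with $\infty\in h(\xi)$. As $h(\xi)$ is cocountable, it contains some $\alpha\in\omega_1\setminus\bigcup_nF_n$. The nonempty open set $\{\eta:\alpha\in h(\eta)\}$ contains a basic open set restricting only finitely many coordinates. Hence it contains a point $\eta$ with $\eta_{F_n}=\alpha$ for some $n$. Then $\alpha\in h(\eta)\setminus g_{F_n}(\eta)$, which is impossible.

If the topologies coincided, Lemma~\ref{lem:test} would give $c_S\le g_F$ for some $F$. This fails at any $\xi$ with $\xi_F\in\omega_1\setminus F$.
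\end{proof}

\section{Characterizations by the coincidence of the two topologies}\label{sec:characterization}

We now prove the converses of the results of Section~\ref{sec:positive}. Meet-continuity is detected by Cantor cubes, and bounded completeness by algebraic domains.

\begin{proposition}\label{prop:mc}
Let $L$ be a dcpo. If the topologies coincide on $[\{0,1\}^I\to L]$ for every Cantor cube $\{0,1\}^I$, then $L$ is meet-continuous.
\end{proposition}

\begin{proof}
Otherwise there are a directed set $D$, a point $x\le\bigvee D$, and a Scott-open set $V\ni x$ with $V\cap\dn x\cap\dn D=\varnothing$. On the Cantor cube $Z=\{0,1\}^D$, define continuous maps
\[
g_d(\xi)=
\begin{cases}
x,&\xi_d=0,\\
d,&\xi_d=1,
\end{cases}
\qquad(d\in D).
\]
Every Scott neighbourhood of $x$ contains all sufficiently large $d\in D$. Hence $g_d\to c_x$ in the Isbell topology.

Let $\mathcal U=\{h:h^{-1}(V)\ne\varnothing\}$, a Scott-open set containing $c_x$. Suppose that $h\in\mathcal U$ lies below $g_d$ for infinitely many $d$. Since $h^{-1}(V)$ is open and nonempty, there are two such indices $d\ne d'$ and a point $\xi\in h^{-1}(V)$ with $\xi_d=0$ and $\xi_{d'}=1$. Then $h(\xi)\in V\cap\dn x\cap\dn d'$, which is impossible. Lemma~\ref{lem:test} therefore gives $c_x\le g_d$ for some $d$. But then $x\in V\cap\dn x\cap\dn D$, a contradiction.
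\end{proof}

The test domains in the next proof are those familiar from the theory of L-domains \cite{JungCCC}. The transfinite step removes the need for a bicompleteness hypothesis.

\begin{proposition}\label{prop:bc}
Let $L$ be a sober dcpo. If the topologies coincide on $[X\to L]$ for every algebraic domain $X$, then $L$ is bounded complete.
\end{proposition}

\begin{proof}
For a nonempty $T\subseteq L$, the set $T^l$ of lower bounds is Scott closed. By sobriety, $T$ has an infimum if $T^l$ is nonempty and irreducible. Thus, if $T$ has no infimum, there are $m\in\{0,2\}$, points $a_1,\dots,a_m\in T^l$, and Scott-open sets $V_r\ni a_r$ such that
\begin{equation}\label{eq:no-inf}
V\cap T^l=\varnothing,\qquad\text{where }V=V_1\cap\dots\cap V_m.
\end{equation}
For $m=0$ we read $V=L$. In both cases $T\subseteq V$.

For a set $I$, let $X_I=I\sqcup\{p_1,\dots,p_m\}$, whose only strict inequalities are $p_r<i$ for $i\in I$. This is an algebraic domain on which every monotone map is continuous. By Lemma~\ref{lem:isbell}(ii), the Isbell topology on $[X_I\to L]$ is pointwise. Put
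\[
\mathcal U=\{h\in[X_I\to L]:h(p_r)\in V_r\text{ for }1\le r\le m\}.
\]
This set is Scott open, and $h[I]\subseteq V$ for each $h\in\mathcal U$. We regard every map $I\to T$ as a member of $\mathcal U$ by sending $p_r$ to $a_r$.

\medskip
\noindent{\bf Claim 1.} Every set $T=\{c,d\}$ has an infimum.

Assume \eqref{eq:no-inf} and take $I=\mathbb N$. Let $f$ have value $c$ on $I$. Let $g_n$ have value $d$ at $n$ and value $c$ elsewhere on $I$. Then $g_n\to f$ pointwise. If $h\in\mathcal U$ lay below $g_n$ and $g_{n'}$ with $n\ne n'$, then $h(n)\in V\cap T^l$. So Lemma~\ref{lem:test} applies and gives $f\le g_n$ for some $n$. Hence $c\le d$ and $c\in V\cap T^l$, a contradiction.

\medskip
\noindent{\bf Claim 2.} If $\kappa$ is an infinite cardinal and $(t_\alpha)_{\alpha<\kappa}$ is decreasing, then $T=\{t_\alpha:\alpha<\kappa\}$ has an infimum.

Assume \eqref{eq:no-inf}. Since $t_0\in V$, there is $\alpha_0<\kappa$ with $t_0\nleq t_{\alpha_0}$. Let $I$ be the successor cardinal $\kappa^+$. Inequalities between members of $I$ below refer to the ordinal order. For each $i\in I$, fix an injection
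\[
e_i:\{j:j<i\}\longrightarrow\{\alpha:\alpha_0\le\alpha<\kappa\}.
\]
For $h\in[X_I\to L]$, define a relation on $I$ by
\[
j\mathrel{R_h}i\quad\Longleftrightarrow\quad j<i\ \text{ and }\ h(i)\nleq t_{e_i(j)}.
\]
Let $A(h)$ consist of $0$ and all points reachable from $0$ by finitely many $R_h$-steps. Principal ideals are Scott closed, so $h\mapsto R_h$ is monotone and sends directed suprema to unions. The same is then true of $h\mapsto A(h)$.

For $h\in\mathcal U$, let $B(h)$ be the set of $j\in I$ having at most $\kappa$ successors under $R_h$. We show that $|B(h)|<\kappa$. Otherwise take $B'\subseteq B(h)$ of size $\kappa$. Since $\kappa^+$ is regular, some $i\in I$ is larger than all members of $B'$ and is an $R_h$-successor of none of them. Then $h(i)\le t_{e_i(j)}$ for all $j\in B'$. The set $e_i[B']$ has size $\kappa$, so it is cofinal in $\kappa$. Hence $h(i)\in V\cap T^l$, contrary to \eqref{eq:no-inf}.

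Now consider the lower set
\[
\mathcal C=([X_I\to L]\setminus\mathcal U)\cup\{h:|A(h)|\le\kappa\}.
\]
Let $\mathcal D\subseteq\mathcal C$ be directed with supremum in $\mathcal U$, and choose $h_0\in\mathcal D\cap\mathcal U$. For $h\in\mathcal D\cap\up h_0$, the set $A(h)$ has size at most $\kappa$ and is closed under $R_{h_0}$-successors. Thus $A(h)\subseteq B(h_0)$. It follows that $A(\bigvee\mathcal D)\subseteq B(h_0)$, so $\bigvee\mathcal D\in\mathcal C$. Therefore $\mathcal C$ is Scott closed, and hence pointwise closed.

Let $f$ have value $t_0$ on $I$. For each finite $F\subseteq I$ containing $0$, put
\[
g_F(i)=
\begin{cases}
t_0,&i\in F,\\
t_{\max\{e_i(j)\,:\,j\in F,\ j<i\}},&i\in I\setminus F.
\end{cases}
\]
Then $A(g_F)\subseteq F$, so $g_F\in\mathcal C$. As $g_F\to f$ pointwise, $f\in\mathcal C$. However, $f\in\mathcal U$, and the choice of $\alpha_0$ gives $0\mathrel{R_f}i$ for every $i>0$. Thus $A(f)=I$, a contradiction.

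\medskip
We conclude by induction on cardinality that every nonempty subset has an infimum. Claim~1 gives the finite case. A set $\{s_\alpha:\alpha<\kappa\}$ of infinite cardinality $\kappa$ has the same lower bounds as the decreasing family $t_\alpha=\bigwedge_{\gamma\le\alpha}s_\gamma$, to which Claim~2 applies.
\end{proof}

\begin{theorem}\label{thm:domains}
For a sober dcpo $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is bounded complete and has the product property.
\item The topologies coincide on $[X\to L]$ for every domain $X$.
\item The topologies coincide on $[X\to L]$ for every algebraic domain $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:domain-source} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. Assume (iii). Then $L$ is bounded complete by Proposition~\ref{prop:bc}. Taking for $X$ an antichain with $n$ elements gives $\Sigma(L^n)=(\Sigma L)^n$.
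\end{proof}

\begin{theorem}\label{thm:main}
For an LCS-complete dcpo $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is bounded complete and meet-continuous.
\item The topologies coincide on $[X\to L]$ for every core-compact space $X$.
\item The topologies coincide on $[X\to L]$ whenever $X$ is an algebraic domain or a Cantor cube.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:sufficient} is (i)$\Rightarrow$(ii). The spaces in (iii) are core-compact, so (ii)$\Rightarrow$(iii). Since $L$ is sober, Propositions~\ref{prop:mc} and~\ref{prop:bc} give (iii)$\Rightarrow$(i).
\end{proof}

\begin{corollary}\label{cor:quasi}
Let $L$ be a quasicontinuous domain. The topologies coincide on $[X\to L]$ for every domain $X$ if and only if $L$ is bounded complete. They coincide for every core-compact space $X$ if and only if $L$ is bounded complete and continuous.
\end{corollary}

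\begin{proof}
The dcpo $L$ is locally compact and sober, and it is meet-continuous exactly when it is continuous. Apply Lemma~\ref{lem:product} and Theorems~\ref{thm:domains} and~\ref{thm:main}.
\end{proof}

\begin{remark}
In a recent preprint, Z.~He \cite{HeSober} proves that every locally compact meet-continuous dcpo is sober. Each condition of Theorem~\ref{thm:main} implies meet-continuity for an arbitrary dcpo, by Proposition~\ref{prop:mc}. With his result, the theorem therefore holds for all locally compact dcpos, with no assumption of sobriety. We do not know whether sobriety can be omitted from Proposition~\ref{prop:bc} in general.
\end{remark}

Finally, we fix the source and vary the target. We need the following criterion of He, Li, Zhou, and Zhou, which they prove by showing that the squares of the deflations form a directed family.

\begin{lemma}[{\cite[Lemma~5.4]{HeEtAl}}]\label{lem:deflations}
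Let $X$ be a domain. If $\id_X$ lies in the Scott closure in $[X\to X]$ of the set of deflations, then $X$ is an RB-domain.
\end{lemma}

The new part of the next theorem is (iii)$\Rightarrow$(i). For positive results of the kind (i)$\Rightarrow$(ii), compare \cite{XiYang}; we include the short proof.

\begin{theorem}\label{thm:rb}
For a domain $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is an RB-domain.
\item The topologies coincide on $[X\to L]$ for every domain $L$.
\item The topologies coincide on $[X\to L]$ for every algebraic domain $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\mathcal U$ be Scott open and $f\in\mathcal U$. Choose a deflation $q$ with $f\circ q\in\mathcal U$, and put $A=q[X]$. The monotone maps $k:A\to L$ satisfying $k(a)\ll f(a)$ for all $a\in A$ form a directed family with supremum $f|_A$. Indeed, proceeding along a linear extension of $A$, we can choose $k(a)\in\Dn f(a)$ above any prescribed finite subset of $\Dn f(a)$ and above all $k(a')$ with $a'<a$. Hence $k\circ q\in\mathcal U$ for one such $k$. The set
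\[
\{g:k(a)\ll g(a)\text{ for all }a\in A\}
\]
is a pointwise open neighbourhood of $f$. Its members satisfy $k\circ q\le g\circ q\le g$, so it lies in $\mathcal U$.

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Let $P$ be the set of finite directed subsets of $X$, ordered by inclusion. As in \cite{ShenEtAl}, define
\[
s(x)=\{F\in P:F\subseteq\Dn x\},\qquad r(J)=\bigvee\{\max F:F\in J\}.
\]
Each $s(x)$ is an ideal because $\Dn x$ is directed, and $s:X\to\Idl(P)$ is Scott-continuous by interpolation. The map $r:\Idl(P)\to X$ is Scott-continuous, and $r\circ s=\id_X$.

Enlarge $P$ to a poset $P^+$ by adjoining all pairs $(A,M)$, where $A\subseteq M\subseteq X$ and $M$ is finite. The new order relations are
\[
F\le(A,M)\iff F\subseteq A,
\qquad
(A,M)\le(A',M)\iff A\subseteq A'.
\]
Pairs with different second coordinates are incomparable. Let $L=\Idl(P^+)$. Since $P$ is a lower subset of $P^+$, the domain $\Idl(P)$ is a Scott-closed subset of $L$, and we regard $s$ as a map into $L$. For finite $M\subseteq X$, define
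\[
g_M(x)=\dn(M\cap\Dn x,\,M).
\]
This map is continuous because each $\Up b$ is open. If $F\in s(x)$ and $F\subseteq M$, then $F\in g_M(x)$. Thus $g_M\to s$ pointwise, and hence in the Isbell topology.

Let $\mathcal B$ be the set of maps $h\le s$ with finite image. Every $h\le g_M$ has finite image, since its values are subsets of the finite set $\dn(M,M)$. If also $h\le g_{M'}$ with $M'\ne M$, then $h(x)$ contains no pair, so $h(x)\subseteq s(x)$ for all $x$ and $h\in\mathcal B$. Consequently, each member of the Scott-open set $\mathcal U=[X\to L]\setminus\cl_\sigma\mathcal B$ lies below at most one $g_M$. If $s$ belonged to $\mathcal U$, Lemma~\ref{lem:test} would give $s\le g_M$ for some $M$, and hence $s\in\mathcal B$, a contradiction. Therefore $s\in\cl_\sigma\mathcal B$.

This closure may be computed in the Scott-closed set $\dn s$. The Scott-continuous map $h\mapsto r\circ h$ from $\dn s$ to $[X\to X]$ sends $s$ to $\id_X$ and sends members of $\mathcal B$ to deflations. By Lemma~\ref{lem:deflations}, $X$ is an RB-domain.
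\end{proof}

In particular, the closed-disk domain, which is an FS-domain but not an RB-domain \cite{ChenKouLyu}, admits an algebraic target for which the two topologies differ.

\end{document}
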